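\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\pp}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\oT}{\overline{\Theta}}
\newcommand{\rest}{\mathbin{\llcorner}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

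\title{A short proof of the structure theorem for limits of the parabolic Ginzburg-Landau equation on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a closed Riemannian manifold of dimension $N\ge3$, the limiting energy of solutions to the parabolic Ginzburg-Landau equation is the sum of the Dirichlet energy of a solution to the heat equation and a Brakke flow of codimension $2$. This theorem is due to Bethuel, Orlandi and Smets in $\R^N$ and to Colinet on manifolds. We give a short proof that quotes no earlier result about the Ginzburg-Landau functional. The clearing out theorem is obtained on a single time slice, from the stress-energy identity and the div-curl lemma. The limiting phase is extended across the vortex set by a cutoff argument.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the theorem of Bethuel, Orlandi and Smets \cite{BOS} on the parabolic Ginzburg-Landau equation, in the form obtained by Colinet \cite{Col} for a closed Riemannian manifold $(M,g)$ of dimension $N\ge3$. The theorem concerns the limit $\vep\to0^+$ of complex-valued solutions of
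\begin{equation}\label{PGL}
\pp_tu_\vep=\Delta u_\vep+\frac1{\vep^2}u_\vep(1-|u_\vep|^2)\quad\text{on }M\times(0,\infty),\qquad u_\vep(\cdot,0)=u_\vep^0,
\tag*{$\mathrm{(PGL)}_\vep$}
\end{equation}
whose initial data obey
\begin{equation}\label{H0}
\int_Me_\vep(u_\vep^0)\le M_0|\log\vep|
\tag{$\mathrm H_0$}
\end{equation}
for a fixed $M_0$. Here
\[
e_\vep(u)=\tfrac12|\nabla u|^2+V_\vep(u),\qquad V_\vep(u)=\frac{(1-|u|^2)^2}{4\vep^2}.
\]
As usual, solutions are smooth for $t>0$ and their energy does not exceed that of the initial datum.

For well-prepared data in Euclidean space, Jerrard and Soner \cite{JS1} and Lin \cite{Lin} proved convergence to mean curvature flow up to the first singular time. Ambrosio and Soner \cite{AS} obtained a Brakke flow for all time, assuming a lower bound on the density of the limiting energy. Such a bound comes from a clearing out theorem, which says that a vortex cannot be present without energy of order $|\log\vep|$. Clearing out was proved by Lin and Rivi\`ere \cite{LR} for $N=3$, by Wang \cite{Wang} for $N=4$, and in \cite{BOS} for all $N$.

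The proof in \cite{BOS} is long. It splits the current $u\times\dd u$ into many pieces and estimates them by means of Green's functions, the Jacobian estimate of \cite{JS2} and an auxiliary parabolic problem. Two further decomposition theorems then identify the diffuse energy. The extensions to data of infinite energy \cite{CC} and to closed manifolds \cite{Col} follow the same route, and we know of no other proof in general dimension. For stationary solutions see \cite{BBO} and, on manifolds, \cite{Ste}.

To state the result, we call a \emph{multivalued function} on $M\times(0,\infty)$ a smooth real function on the universal cover whose differential descends to $M\times(0,\infty)$.

\begin{theorem}\label{Main}
Let $\{u_\vep\}_{0<\vep<1}$ satisfy \ref{PGL} and \eqref{H0}, and set
\[
\mu_\vep^t=\frac{e_\vep(u_\vep(\cdot,t))}{|\log\vep|}\,\vol_g .
\]
There are a sequence $\vep_n\to0$, measures $\{\mu_*^t\}_{t>0}$, a closed set $\Sigma\subset M\times(0,\infty)$ with time slices $\Sigma^t\subset M$, and a multivalued function $\Phi_*$ with the following properties.
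\begin{enumerate}
\item\label{i1} $\mu^t_{\vep_n}\rightharpoonup\mu_*^t$ for every $t>0$.
\item\label{i2} $\Phi_*$ solves the heat equation. More precisely, $\dd\Phi_*=\dd\phi_*+\gamma_*$ and $\pp_t\Phi_*=\pp_t\phi_*$, where $\phi_*$ is a real solution of the heat equation on $M\times(0,\infty)$ and $\gamma_*$ is a fixed harmonic $1$-form on $M$.
\item\label{i3} For every $t>0$ we have $\calH^{N-2}(\Sigma^t)<\infty$ and
\[
\mu_*^t=\frac{|\nabla\Phi_*|^2}{2}\calH^N+\nu_*^t,\qquad\nu_*^t=\Theta_*(\cdot,t)\,\calH^{N-2}\rest\Sigma^t,
\]
with $\Theta_*(\cdot,t)$ bounded and measurable.
\item\label{i4} There is $\eta>0$, depending only on $M$, such that for almost every $t>0$ the set $\Sigma^t$ is $(N-2)$-rectifiable and
\[
\Theta_*(x,t)=\lim_{r\to0^+}\frac{\mu_*^t(B_r(x))}{\omega_{N-2}r^{N-2}}\ge\eta\qquad\text{for $\calH^{N-2}$-almost every }x\in\Sigma^t.
\]
\item\label{i5} $\{\nu_*^t\}_{t>0}$ is a Brakke flow.
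\end{enumerate}
\end{theorem}

This is Theorem 1.1 of \cite{Col}, with a constant $\eta$ in place of a function $\eta(t)$, and with one necessary correction. In \cite{Col} the function $\Phi_*$ is said to take values in $\R/2\pi\Z$. What is constructed in Subsection 7.4 of that paper is the differential $\dd\phi_*+\gamma_*$, as above. The periods of $\gamma_*$ need not lie in $2\pi\Z$, and Remark \ref{Torus} shows that the statement is false if they are required to.

We keep the outline of \cite{BOS,Col}: monotonicity, clearing out, subtraction of the diffuse energy, and then the argument of \cite{AS}. The proof is shortened in the following places.
\begin{itemize}
\item We embed $M$ in Euclidean space and use the ambient Gaussian as a weight, as in Huisken's formula \cite{Hui}. One integration by parts then gives both the monotonicity formula of Struwe \cite{Str,CS} and the localization inequality of \cite{LR}. No error term involves the total energy.
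\item Clearing out is proved on one time slice, as in \cite{LR,Wang}, but in every dimension. In the stationary case one bounds the Newtonian potential of $V_\vep(u)$ pointwise \cite{BBO}. On a time slice the term $\pp_tu$ obstructs that argument in high dimensions. Our main observation, Lemma \ref{Newton}, is that only the integral of this potential against $V_\vep(u)$ is needed, and that Fubini's theorem then removes the obstruction. The div-curl lemma replaces the decomposition of the current.
\item Away from the vortices we need only strong $L^2$ convergence of the gradient of the phase, which follows by testing its equation once. Pointwise estimates on the energy density are not needed.
\item The vortex set has codimension $2$ for the product metric of space-time, so a closed $L^2$ form extends across it. This replaces the Jacobian estimate and the global factorization of $u_\vep$ in \cite[Theorem 1.3]{Col}.
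\end{itemize}

The clearing out theorem takes the following form, in which $Z$ is the Gaussian weighted energy defined in \eqref{Zdef}.

\begin{theorem}\label{Clearing}
There are $\eta_0>0$ and $r_*\in(0,1]$, depending only on $M$, and for each $a\in(0,1)$ a constant $C_a$, depending only on $M$ and $a$, with the following property. If $u$ solves \ref{PGL} and $\bigl|1-|u(y,t)|^2\bigr|\ge a$, then
\[
Z\bigl((y,t+\vep^2),r\bigr)\ge\eta_0\log(r/\vep)-C_a\qquad\text{whenever }\vep\le r\le\min\{r_*,\sqrt t\}.
\]
\end{theorem}

Section \ref{Prelim} lists the general results that we quote, and Section \ref{Toolbox} contains the basic identities. Theorem \ref{Clearing} is proved in Sections \ref{Overview} and \ref{ClearingProof}. Section \ref{Decomp} treats the energy away from the vortices, and Section \ref{Limiting} finishes the proof of Theorem \ref{Main}.

\section{Preliminaries}\label{Prelim}

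We may assume that $M$ is connected and, by Nash's theorem \cite{Nash}, that it is a smooth submanifold of some $\R^m$ with the induced metric. We write $|x-y|$ for the Euclidean distance and $B_r(y)=\{x\in M:|x-y|<r\}$. This distance is comparable to the geodesic one, and their ratio tends uniformly to $1$ at small scales. The two therefore give the same densities and Hausdorff measures.

Constants $c,C>0$ depend only on the embedded manifold unless we say otherwise. Integrals are taken with respect to volume when no measure is shown. We identify vectors with $1$-forms, and write $D$ for the covariant derivative and $A:B$ for the inner product of endomorphisms. For $p,q\in\mathbb C=\R^2$ we put $p\times q=p_1q_2-p_2q_1$.

For $x,y\in M$ write $x-y=\xi_y(x)+\xi_y^\perp(x)$, with $\xi_y(x)$ tangent and $\xi_y^\perp(x)$ normal to $M$ at $x$. Then
\begin{equation}\label{xi}
\xi_y=\nabla\tfrac12|x-y|^2,\qquad|D\xi_y-I|\le C|x-y|^2 .
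\end{equation}
Indeed $D\xi_y=I+\langle\II,\xi_y^\perp\rangle$, where $\II$ is the second fundamental form, and $|\xi_y^\perp|\le C|x-y|^2$ by Taylor's formula and compactness.

Given a solution $u$, a point $z=(y,t)$ and $0<r<\sqrt t$, set
\begin{equation}\label{Zdef}
G_{y,r}(x)=r^{2-N}\exp\Bigl(-\frac{|x-y|^2}{4r^2}\Bigr),\qquad Z(z,r)=\int_Me_\vep(u(\cdot,t-r^2))\,G_{y,r}.
\end{equation}

Throughout, rectifiable means $(N-2)$-rectifiable. Let $\nu$ be a rectifiable Radon measure on $M$. Let $P(x)$ be the orthogonal projection of $T_xM$ onto its approximate tangent plane, and $P^\perp=I-P$. The first variation of $\nu$ is $\delta\nu(X)=\int P:DX\,\dd\nu$, for smooth vector fields $X$ on $M$. If $\delta\nu(X)=-\int\langle H,X\rangle\,\dd\nu$ for some field $H\in L^2(\nu)$ tangent to $M$, we put
\[
\calB(\nu,\chi)=\int\bigl(-\chi|H|^2+\langle\nabla\chi,P^\perp H\rangle\bigr)\dd\nu .
\]
For all other measures we put $\calB(\nu,\chi)=-\infty$.

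\begin{definition}\label{BrakkeDef}
A family $\{\nu^t\}_{t>0}$ is a \emph{Brakke flow} if, for every $t>0$ and every smooth $\chi\colon M\to(0,\infty)$,
\[
\limsup_{s\to t}\frac{\nu^s(\chi)-\nu^t(\chi)}{s-t}\le\calB(\nu^t,\chi).
\]
\end{definition}

This is the definition used in \cite{Col}, with the sign of $H$ and the projection in $\calB$ fixed according to the standard convention of \cite{Bra,Ilm}.

Apart from textbook analysis, we use the following four results. We write $\oT(\nu,x)=\limsup_{r\to0}\nu(B_r(x))/(\omega_{N-2}r^{N-2})$, where $\omega_{N-2}$ is the volume of the unit ball of $\R^{N-2}$.

\begin{enumerate}
\item[(F1)] \emph{The div-curl lemma} of Murat and Tartar \cite{Mur}. Suppose that $\alpha_k\rightharpoonup\alpha$ and $Y_k\rightharpoonup Y$ in $L^2_{loc}(\R^N;\R^N)$, and that $\dd\alpha_k$ and $\Div Y_k$ converge strongly in $H^{-1}_{loc}$. Then $\alpha_k\cdot Y_k\to\alpha\cdot Y$ as distributions.

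\item[(F2)] \emph{Density theorems} \cite[\S3 and \S11]{Sim}. Let $\nu$ be a Radon measure and $a>0$. If $\oT(\nu,\cdot)\ge a$ on a set $E$, then $a\calH^{N-2}(E)\le\nu(E)$. If $\oT(\nu,\cdot)\le a$ on $E$, then $\nu(E)\le2^{N-2}a\calH^{N-2}(E)$. The density of a rectifiable measure $\nu$ exists and equals its multiplicity $\nu$-almost everywhere.

\item[(F3)] \emph{Allard's rectifiability theorem} \cite[5.5]{All}, \cite[40.5 and 42.4]{Sim}. Let $\nu$ be a Radon measure on $\R^m$ with $\oT(\nu,\cdot)>0$ $\nu$-almost everywhere. Let $A$ be a measurable field of orthogonal projections of rank $N-2$ such that $|\int A:DY\,\dd\nu|\le K\sup|Y|$ for some $K$ and all $Y\in C_c^\infty(\R^m;\R^m)$. Then $\nu$ is rectifiable and $A=P$ $\nu$-almost everywhere.

\item[(F4)] \emph{Allard's compactness theorem} \cite[5.6]{All}, \cite[42.7]{Sim}. Let $\nu_i\rightharpoonup\nu$, where the $\nu_i$ are rectifiable measures on a fixed compact subset of $\R^m$, with multiplicity at least $\eta>0$, whose first variations in $\R^m$ have uniformly bounded total variation. Then $\nu$ is rectifiable, and $\int F(x,P_i(x))\,\dd\nu_i\to\int F(x,P(x))\,\dd\nu$ for every continuous $F$.
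\end{enumerate}

To apply (F3) and (F4) on $M$, extend a symmetric endomorphism $A$ of $T_xM$ by zero on the normal space. If $Y$ is a vector field on $\R^m$ with tangential part $Y^\top$, and $\{\tau_i\}$ is an orthonormal basis of $T_xM$, then
\begin{equation}\label{Ambient}
A:DY=A:DY^\top-\sum_i\langle\II(A\tau_i,\tau_i),Y\rangle .
\end{equation}
Passing from $M$ to $\R^m$ thus adds only a bounded term to the mean curvature.

\section{Toolbox}\label{Toolbox}

In this section $u$ solves \ref{PGL} with $0<\vep\le1$. We abbreviate
\[
e=e_\vep(u),\quad V=V_\vep(u),\quad\sigma=1-|u|^2,\quad j=u\times\dd u,\quad T=eI-\nabla u\otimes\nabla u .
\]
The stress-energy tensor $T$ satisfies
\begin{equation}\label{Tprop}
\langle TX,X\rangle=e|X|^2-|\nabla_Xu|^2,\qquad\tr T=(N-2)e+2V,\qquad|T|\le Ce .
\end{equation}
The first two lemmas are classical.

\begin{lemma}\label{Pointwise}
For $t\ge\vep^2$ we have $|u|\le2$ and $|\nabla u|\le C/\vep$. Consequently
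\begin{equation}\label{sigmaV}
|\sigma|(1+|\nabla u|)\le C\sqrt V .
\end{equation}
\end{lemma}

\begin{proof}
The function $w=|u|^2-1$ satisfies $(\pp_t-\Delta)w\le-2\vep^{-2}w^2$ wherever $w\ge0$. Compare it with $\vep^2/(2(t-s))$ and let $s\to0^+$. This gives $|u|^2\le2$ for $t\ge\vep^2/2$. For those times $|(\pp_t-\Delta)u|\le C\vep^{-2}$, and the interior gradient estimate for the heat equation at scale $\vep$ bounds $\nabla u$. Finally, $|\sigma|=2\vep\sqrt V$.
\end{proof}

\begin{lemma}\label{Identities}
For a $C^1$ function $\chi$ and a $W^{1,1}$ vector field $X$ on $M$, at every positive time,
\begin{gather}
\frac{\dd}{\dd t}\int_M\chi e=-\int_M\chi|\pp_tu|^2-\int_M\pp_tu\cdot\nabla_{\nabla\chi}u,\label{Energy}\\
\int_MT:DX=\int_M\pp_tu\cdot\nabla_Xu,\label{Stress}\\
\Div j=u\times\pp_tu,\label{Current}\\
\int_M\chi\bigl(\tfrac12|\nabla\sigma|^2+4|u|^2V\bigr)=\int_M\sigma\bigl(\chi|\nabla u|^2+\chi\,u\cdot\pp_tu+u\cdot\nabla_{\nabla\chi}u\bigr).\label{Modulus}
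\end{gather}
\end{lemma}

\begin{proof}
For \eqref{Energy}, \eqref{Stress} and \eqref{Modulus}, take the scalar product of the equation with $\chi\pp_tu$, $\nabla_Xu$ and $\chi\sigma u$ respectively, and integrate by parts. For \eqref{Current}, take its cross product with $u$.
\end{proof}

For $z=(y,t)$ and $0<r<\sqrt t$ define, at time $t-r^2$,
\[
f=\pp_tu-\frac1{2r^2}\nabla_{\xi_y}u,\qquad W(z,r)=\int_M\Bigl(V+r^2|f|^2+\frac{|\xi_y^\perp|^2}{4r^2}e\Bigr)G_{y,r}.
\]

\begin{proposition}\label{Monotonicity}
At time $t-r^2$ we have
\begin{equation}\label{Moment}
\int_M\frac{|x-y|^2}{r^2}\,e\,G_{y,r}\le C\bigl(Z(z,r)+W(z,r)\bigr).
\end{equation}
Moreover, there are $C_1>0$ and $r_0\in(0,1]$ such that $\tE(z,r)=\exp(C_1r^2)Z(z,r)$ satisfies
\begin{equation}\label{Mono}
r\,\pp_r\tE\ge W\ge0,\qquad Z\le\tE\le2Z\qquad\text{for }r\le r_0,\ r<\sqrt t .
\end{equation}
\end{proposition}

\begin{proof}
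Write $G=G_{y,r}$ and $\xi=\xi_y$, so that $\nabla G=-G\xi/(2r^2)$. The choice $X=G\xi$ in \eqref{Stress} gives
\begin{equation}\label{Pohozaev}
\int_M\frac{|\xi|^2}{2r^2}\,eG=\int_M\bigl(T:D\xi-f\cdot\nabla_\xi u\bigr)G .
\end{equation}
We have $|T:D\xi|\le Ce$ and $|f\cdot\nabla_\xi u|\le|\xi|^2e/(4r^2)+2r^2|f|^2$. Since $|x-y|^2=|\xi|^2+|\xi^\perp|^2$, this proves \eqref{Moment}.

Next, by \eqref{Energy},
\[
\frac r2\,\pp_rZ=\int_M\Bigl(\frac{2-N}2e+\frac{|\xi|^2+|\xi^\perp|^2}{4r^2}e+r^2\,\pp_tu\cdot f\Bigr)G .
\]
Substituting \eqref{Pohozaev} and the formula for $\tr T$, we find
\[
r\,\pp_rZ=2W+\int_MT:(D\xi-I)\,G\ge2W-C_1r^2(Z+W),
\]
where the inequality comes from \eqref{xi} and \eqref{Moment}. Now choose $r_0$ with $C_1r_0^2\le\frac12$.
\end{proof}

Monotonicity bounds the energy in small balls.

\begin{lemma}\label{Morrey}
If $0<\varrho\le R\le r_0/2$ and $R^2<s$, then
\begin{equation}\label{Morrey1}
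\varrho^{2-N}\int_{B_\varrho(w)}e(\cdot,s)\le C\int_Me(\cdot,s-R^2)\,G_{w,\sqrt{R^2+\varrho^2}} .
\end{equation}
If $z=(y,t)$, $4r^2<t$, $r\le r_0/4$ and $\varrho\le r/2$, then
\begin{equation}\label{Morrey2}
\varrho^{2-N}\int_{B_\varrho(w)}e(\cdot,t-r^2)\le C\exp\Bigl(\frac{|w-y|^2}{3r^2}\Bigr)Z(z,2r).
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{Morrey1} is at most $CZ((w,s+\varrho^2),\varrho)$. Use \eqref{Mono} to increase the radius to $\sqrt{R^2+\varrho^2}$. For \eqref{Morrey2} take $s=t-r^2$ and $R^2=3r^2$. Then $4(R^2+\varrho^2)\le13r^2$, and the two weights are compared by means of
$\frac1{16}|x-y|^2\le\frac1{13}|x-w|^2+\frac13|w-y|^2$.
\end{proof}

\section{Overview of the proof of Theorem \ref{Clearing}}\label{Overview}

Theorem \ref{Clearing} follows from a quantitative form of monotonicity: the weighted energy gains a definite amount at every scale above $\vep$.

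\begin{proposition}\label{Growth}
There are $c_0>0$ and $r_*\in(0,r_0/8]$, depending only on $M$, such that every solution of \ref{PGL} satisfies
\[
\tE(z,4r)\ge\tE(z,r)+c_0\min\{1,\tE(z,r)\}
\]
whenever $z=(y,t)$, $\vep\le r\le r_*$ and $16r^2<t$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Clearing}, given Proposition \ref{Growth}]
Let $z=(y,t+\vep^2)$, and put $b_i=\tE(z,4^i\vep)$ for the integers $i\ge0$ with $4^i\vep\le r$. Since $t\ge\vep^2$, Lemma \ref{Pointwise} gives $|\sigma(\cdot,t)|\ge a/2$ on $B_{ca\vep}(y)$. Hence $b_0\ge ca^{N+2}$.

By the proposition, $b_i$ is multiplied by at least $1+c_0$ at each step until it reaches $1$. This takes at most $i_a$ steps, with $i_a$ depending only on $a$ and $M$. Afterwards it gains at least $c_0$ at each step. Thus $b_i\ge c_0(i-i_a)$. Take the largest admissible $i$ and use \eqref{Mono}. The theorem follows with $\eta_0=c_0/(2\log4)$.
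\end{proof}

We prove Proposition \ref{Growth} by contradiction. If the gain is small, then $V$ and $f$ are small on some time slice, and by \eqref{Moment} a fixed share of the weighted energy lies in a bounded ball. Smallness of $f$ controls the weighted divergence of $j$. Smallness of $V$ in $H^{-1}$, which is the main estimate, controls $\dd j$. The div-curl lemma and a Liouville argument then show that $j$ carries a negligible share of the energy. By \eqref{Modulus} the same is true of the modulus, and this is the contradiction.

The selection of a scale with small increment, the truncation of $j$ and the treatment of the modulus are familiar from \cite{BBO,BOS}.

\section{Clearing Out Proof}\label{ClearingProof}

\subsection{Choice of a time slice and rescaling}

Suppose that Proposition \ref{Growth} is false. For each large $k$ there are then a solution $u_k$ with parameter $\vep_k$, a radius $R_k\in[\vep_k,1/k]$ and a point $z_k=(y_k,t_k)$ with $t_k>16R_k^2$, such that $E_k=\tE(z_k,R_k)$ satisfies
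\[
0\le\tE(z_k,4R_k)-E_k<\tfrac1k\min\{1,E_k\}.
\]
In particular $E_k>0$. We assume no upper or lower bound on the sequence $E_k$. By \eqref{Mono} there is $s_k\in[R_k,2R_k]$ with
\begin{equation}\label{Slice}
W(z_k,s_k)\le\tfrac2k\min\{1,E_k\},\quad\tfrac12E_k\le Z(z_k,s_k)\le2E_k,\quad Z(z_k,2s_k)\le2E_k .
\end{equation}

The function $u(x,t)=u_k(y_k+s_kx,t_k+s_k^2t)$ solves the equation on $M_k=s_k^{-1}(M-y_k)$ with parameter $\vep_k/s_k\le1$. For the rest of this section we work on $M_k$ at the rescaled time $-1$, and omit $k$ from the notation for $u,e,V,\sigma,j,T$. The quantities $Z$ and $W$ are scale invariant, and now
\[
G=\exp(-|x|^2/4),\qquad f=\pp_tu-\tfrac12\nabla_{\xi_0}u .
\]
The estimate \eqref{xi} holds on $M_k$ with the same constant. So do the conclusions of Lemma \ref{Pointwise}, because $t_k-s_k^2\ge\vep_k^2$.

Write $B_\ell=B_\ell(0)\subset M_k$. Below, $\ell\ge1$ is arbitrary but fixed, $k\to\infty$, and constants may depend on $\ell$. We claim that
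\begin{gather}
\int_{B_\ell}(V+|f|^2)=o\bigl(\min\{1,E_k\}\bigr),\label{Small}\\
\int_{B_\ell}e+\sup_{w\in B_\ell}\int_{B_\ell}\frac{e(x)}{|x-w|^{N-3}}\,\dd x\le CE_k,\label{Riesz}
\end{gather}
and that, for some $\ell_0$ independent of $k$,
\begin{equation}\label{Tight}
\int_{B_{\ell_0}}e\ge E_k/4 .
\end{equation}
The estimate \eqref{Small} and the bound on $\int_{B_\ell}e$ follow from \eqref{Slice}, as $G$ is bounded below on $B_\ell$. By \eqref{Morrey2}, $\int_{B_\varrho(w)}e\le CE_k\varrho^{N-2}$ for $w\in B_\ell$ and $\varrho\le\frac12$. For $i\ge1$, the annulus $2^{-i-1}\le|x-w|<2^{-i}$ therefore contributes at most $C2^{-i}E_k$ to the second integral in \eqref{Riesz}. Summing gives \eqref{Riesz}. Finally, \eqref{Moment} and \eqref{Slice} give $\int_{M_k}|x|^2eG\le CE_k$ and $\int_{M_k}eG\ge E_k/2$. These imply \eqref{Tight}.

\subsection{Estimate of the potential}

\begin{lemma}\label{Newton}
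For every $\ell$,
\[
\int_{B_\ell}\int_{B_\ell}\frac{V(x)V(w)}{|x-w|^{N-2}}\,\dd x\,\dd w\le CE_k\int_{B_{2\ell}}(V+|f|^2)=o(E_k).
\]
\end{lemma}

\begin{proof}
Fix $w\in B_\ell$, and put $d=|x-w|$ and $Y=d^{2-N}\xi_w$. This field belongs to $W^{1,1}$, with $|Y|\le d^{3-N}$ and
\[
DY=d^{2-N}\bigl(D\xi_w-(N-2)d^{-2}\,\xi_w\otimes\xi_w\bigr).
\]
By \eqref{Tprop}, $\tr T=(N-2)e+2V$ and $\langle T\xi_w,\xi_w\rangle\le ed^2$. Together with \eqref{xi} this gives
\[
T:DY\ge d^{2-N}(2V-Cd^2e).
\]
Let $\chi\ge0$ be a cutoff function equal to $1$ on $B_\ell$ and supported in $B_{2\ell}$. Apply \eqref{Stress} to $X=\chi Y$. On $B_{2\ell}$ we have $|\pp_tu|\le|f|+C|\nabla u|$, and hence $|\pp_tu||\nabla u|\le C(e+|f|^2)$. We obtain
\[
\int_{B_\ell}\frac{V(x)}{|x-w|^{N-2}}\,\dd x\le C\int_{B_{2\ell}}\frac{e(x)+|f(x)|^2}{|x-w|^{N-3}}\,\dd x\le CE_k+C\int_{B_{2\ell}}\frac{|f(x)|^2}{|x-w|^{N-3}}\,\dd x,
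\]
by \eqref{Riesz}. Multiply by $V(w)$ and integrate over $B_\ell$. In the last term, integrate in $w$ first. Since $V\le e$, a second use of \eqref{Riesz} gives
\[
\int_{B_{2\ell}}|f(x)|^2\int_{B_\ell}\frac{V(w)}{|x-w|^{N-3}}\,\dd w\,\dd x\le CE_k\int_{B_{2\ell}}|f|^2 .
\]
This proves the inequality. Its right side is $o(E_k)$ by \eqref{Small}.
\end{proof}

\subsection{Estimate of the current}

\begin{lemma}\label{CurrentSmall}
For every $\ell$ we have $\int_{B_\ell}|j|^2=o(E_k)$.
\end{lemma}

\begin{proof}
Use the orthogonal projection onto $T_0M_k\cong\R^N$ as a chart. As $k\to\infty$ these charts exhaust $\R^N$. The metrics $g_k$ converge to the Euclidean metric, and $G$ converges to the Euclidean Gaussian $G_\infty$, smoothly on compact sets.

Put $\alpha_k=E_k^{-1/2}j$. Since $|j|^2\le8e$, \eqref{Slice} gives $\int_{M_k}G|\alpha_k|^2\le16$. Along a subsequence, $\alpha_k\rightharpoonup\alpha$ in $L^2_{loc}(\R^N)$, with $\int G_\infty|\alpha|^2\le16$.

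\smallskip
\emph{Step 1: $\dd\alpha_k\to0$ in $H^{-1}_{loc}$.}
Choose a smooth function $\rho$ on $[0,\infty)$ with $\rho(s)=1/s$ for $s\ge\frac14$, and let $\tilde\jmath=\rho(|u|^2)j$. This is the pullback by $u$ of a smooth $1$-form on $\R^2$ which is closed outside the disc of radius $\frac12$. Thus $|\dd\tilde\jmath|\le C|\nabla u|^2$, and $\dd\tilde\jmath=0$ unless $\sigma\ge\frac34$. Since $\rho(1)=1$, \eqref{sigmaV} yields
\[
|\dd\tilde\jmath|\le CV,\qquad|\tilde\jmath-j|\le C|\sigma||\nabla u|\le C\sqrt V .
\]
Let $U\subset\R^N$ be a ball. The squared norm of $V1_U$ in $\dot H^{-1}(\R^N)$ is a constant multiple of $\int_U\int_UV(x)V(w)|x-w|^{2-N}$. By Lemma \ref{Newton},
\[
\int_UV|\varphi|\le o(E_k^{1/2})\,\|\nabla\varphi\|_{L^2}\qquad\text{for all }\varphi\in H^1_0(U).
\]
Hence $\|\dd\tilde\jmath\|_{H^{-1}(U)}=o(E_k^{1/2})$. Also $\|\tilde\jmath-j\|_{L^2(U)}=o(E_k^{1/2})$ by \eqref{Small}. This proves Step 1.

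\smallskip
\emph{Step 2: the divergence.}
By \eqref{Current}, $\Div(Gj)=G\,u\times f$ on $M_k$. In the chart, let $Y_k=G\sqrt{\det g_k}\,g_k^{-1}\alpha_k$. By \eqref{Small}, the Euclidean divergence of $Y_k$ tends to $0$ in $L^2_{loc}$. Moreover $Y_k\rightharpoonup G_\infty\alpha$.

\smallskip
\emph{Step 3: the limit vanishes.}
By the first two steps, $\alpha=\dd\phi$ for some $\phi\in H^1_{loc}(\R^N)$ with $\Div(G_\infty\nabla\phi)=0$. Test this equation with $\zeta(x/R)\arctan\phi$, where $\zeta\ge0$ is a cutoff function equal to $1$ near the origin. We get
\[
\int\zeta(x/R)\,G_\infty\frac{|\nabla\phi|^2}{1+\phi^2}\le\frac CR\int G_\infty|\alpha|\le\frac CR .
\]
Letting $R\to\infty$ shows that $\alpha=0$. Hence the whole sequence converges weakly to $0$. By (F1), $\alpha_k\cdot Y_k\to0$ as distributions. Since $\alpha_k\cdot Y_k=E_k^{-1}G|j|^2\sqrt{\det g_k}$, the lemma follows.
\end{proof}

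\subsection{Estimate of the modulus}

Apply \eqref{Modulus} with the cutoff function used in Lemma \ref{Newton}. By \eqref{sigmaV}, \eqref{Small}, \eqref{Riesz} and the Cauchy-Schwarz inequality,
\[
\int_{B_\ell}\bigl(|\nabla\sigma|^2+|\sigma||\nabla u|^2\bigr)\le C\int_{B_{2\ell}}\sqrt V\,\bigl(|\nabla u|+|f|\bigr)=o(E_k).
\]
On the other hand, we have the pointwise identity
\[
2e=|j|^2+\tfrac14|\nabla\sigma|^2+\sigma|\nabla u|^2+2V .
\]
With Lemma \ref{CurrentSmall} and \eqref{Small} this gives $\int_{B_\ell}e=o(E_k)$ for every $\ell$, which contradicts \eqref{Tight}. Proposition \ref{Growth} and Theorem \ref{Clearing} are proved. \qed

\section{Energy Decompositions}\label{Decomp}

From now on $u_n=u_{\vep_n}$ satisfies \eqref{H0}, with $\vep_n\to0$. We put $L_n=|\log\vep_n|$, write $e_n,V_n,\sigma_n,j_n$ for the associated quantities, and pass to subsequences without relabelling. By \eqref{Energy},
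\begin{equation}\label{Global}
\sup_{t>0}\int_Me_n(\cdot,t)\le M_0L_n,\qquad\int_0^\infty\!\!\int_M|\pp_tu_n|^2\le M_0L_n .
\end{equation}
Let $\bd$ denote the exterior derivative on $M\times(0,\infty)$, and consider the space-time $1$-forms
\[
\theta_n=\alpha_n+\beta_n\,\dd t,\qquad\alpha_n=L_n^{-1/2}j_n,\qquad\beta_n=L_n^{-1/2}\,u_n\times\pp_tu_n .
\]
They are bounded in $L^2_{loc}$, by \eqref{Global} and Lemma \ref{Pointwise}. We may therefore assume that $\theta_n\rightharpoonup\theta=\alpha+\beta\,\dd t$. By \eqref{Current},
\begin{equation}\label{LimitCurrent}
\Div\alpha_n=\beta_n\quad\text{and}\quad\Div\alpha=\beta\qquad\text{on all of }M\times(0,\infty).
\end{equation}
Where the modulus tends to $1$, the form $\theta$ accounts for all of the energy.

\begin{proposition}\label{Diffuse}
Let $\Omega\subset M\times(0,\infty)$ be an open set on which $|u_n|\to1$ locally uniformly. Then $\bd\theta=0$ in $\Omega$ and, as measures on $\Omega$,
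\[
\frac{e_n}{L_n}\rightharpoonup\frac{|\alpha|^2}2,\qquad\frac{\nabla u_n\otimes\nabla u_n}{L_n}\rightharpoonup\alpha\otimes\alpha,\qquad\frac{\pp_tu_n\cdot\nabla u_n}{L_n}\rightharpoonup\beta\alpha .
\]
Moreover, every weak limit of $L_n^{-1}|\pp_tu_n|^2$ is at least $\beta^2$ on $\Omega$.
\end{proposition}

\begin{proof}
Let $Q\Subset\Omega$ be the product of a small ball and an interval, and let $0\le\chi\in C_c^\infty(Q)$. For large $n$ we can write $u_n=|u_n|\exp(i\varphi_n)$ on $Q$. Let $\psi_n$ be $L_n^{-1/2}\varphi_n$ minus its mean over $Q$, so that $\theta_n=|u_n|^2\bd\psi_n$. Then $\bd\psi_n\rightharpoonup\theta$ in $L^2(Q)$. By the theorems of Poincar\'e and Rellich, $\psi_n\to\psi$ strongly in $L^2(Q)$, where $\bd\psi=\theta$. In particular $\theta$ is closed in $Q$.

Test the first equation in \eqref{LimitCurrent} with $\chi(\psi_n-\psi)$:
\[
\int_Q\chi\langle\alpha_n,\nabla\psi_n-\alpha\rangle=-\int_Q(\psi_n-\psi)\bigl(\chi\beta_n+\langle\nabla\chi,\alpha_n\rangle\bigr)\to0 .
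\]
Since $\nabla\psi_n=|u_n|^{-2}\alpha_n$, it follows that $\int\chi|\alpha_n|^2\to\int\chi|\alpha|^2$. Thus $\alpha_n\to\alpha$ strongly in $L^2_{loc}(\Omega)$.

Next integrate \eqref{Modulus} in time. Since $\sigma_n\to0$ uniformly on $Q$, \eqref{Global} gives $\int_Q\chi(|\nabla\sigma_n|^2+V_n)=o(L_n)$. The three limits now follow from the identities
\begin{align*}
|u_n|^2\,\nabla u_n\otimes\nabla u_n&=L_n\,\alpha_n\otimes\alpha_n+\tfrac14\nabla\sigma_n\otimes\nabla\sigma_n,\\
|u_n|^2\,\pp_tu_n\cdot\nabla u_n&=L_n\,\beta_n\alpha_n-\tfrac12(u_n\cdot\pp_tu_n)\nabla\sigma_n .
\end{align*}
The last assertion follows from $|u_n|^2|\pp_tu_n|^2\ge L_n\beta_n^2$ and weak lower semicontinuity.
\end{proof}

\section{Analysis of Limiting Measures}\label{Limiting}

For $\chi\in C^1(M)$, \eqref{Energy} and \eqref{Global} show that the functions $t\mapsto\mu_{\vep_n}^t(\chi)$ are uniformly bounded and have uniformly bounded variation on bounded intervals. Apply Helly's theorem to a countable family of such $\chi$ that is dense in $C(M)$. We get a subsequence with $\mu_{\vep_n}^t\rightharpoonup\mu_*^t$ for every $t>0$. This is item \ref{i1} of Theorem \ref{Main}.

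The measures $\mu^t_{\vep_n}\dd t$ then converge to $\mu_*=\mu_*^t\,\dd t$. We may also assume that $L_n^{-1}|\pp_tu_n|^2$ converges to a measure $\omega_*$ on $M\times(0,\infty)$, of mass at most $M_0$. We record three properties of these limits.

First, a smooth $\chi\ge0$ satisfies $|\nabla\chi|^2\le C_\chi\chi$. The right side of \eqref{Energy} is then at most $C_\chi\int e$, so that
\begin{equation}\label{Semi}
t\mapsto\mu_*^t(\chi)-C_\chi M_0t\quad\text{is non-increasing.}
\end{equation}
Second, let $0\le\chi\le1$, and let $Q\subset M\times(0,\infty)$ be a compact set containing $\spt\chi\times[s,t]$. Then \eqref{Energy} and the Cauchy-Schwarz inequality give
\begin{equation}\label{Osc}
|\mu_*^t(\chi)-\mu_*^s(\chi)|\le\omega_*(Q)+\|\nabla\chi\|_\infty\sqrt{2\,\omega_*(Q)\mu_*(Q)} .
\end{equation}
Third, for all $x\in M$ and $t,\varrho>0$,
\begin{equation}\label{Upper}
\mu_*^t(B_\varrho(x))\le\Lambda(t)\varrho^{N-2},\qquad\Lambda(t)=CM_0\min\{1,t\}^{1-N/2}.
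\end{equation}
For $\varrho\le R=\frac12\min\{r_0,\sqrt t\}$ this follows from \eqref{Morrey1}. For larger $\varrho$ it follows from $\mu_*^t(M)\le M_0$.

\subsection{Densities and the concentration set}

With $\eta_0$ and $r_*$ as in Theorem \ref{Clearing}, define
\[
\Sigma=\bigl\{(y,t):\mu_*^{t-r^2}(G_{y,r})\ge\eta_0\text{ for all }0<r<\min\{r_*,\sqrt t\}\bigr\},
\]
and let $\Omega$ be its complement in $M\times(0,\infty)$.

\begin{lemma}\label{Closed}
The set $\Omega$ is open, and $|u_n|\to1$ locally uniformly in $\Omega$.
\end{lemma}

\begin{proof}
Let $(y_n,t_n)\to(y,t)$ with $t>0$. Fix $0<r<\min\{r_*,\sqrt t\}$ and put $s=t-r^2$. If $R_n\to r$, then $G_{y_n,R_n}\to G_{y,r}$ uniformly.

Suppose first that $(y_n,t_n)\in\Sigma$. The choice $R_n^2=t_n-s$ gives $\mu_*^s(G_{y,r})\ge\eta_0$. So $(y,t)\in\Sigma$, and $\Sigma$ is closed.

Suppose instead that $|\sigma_n(y_n,t_n)|\ge a$ along a subsequence, for some $a\in(0,1)$. Take $R_n^2=t_n+\vep_n^2-s$. For large $n$, Theorem \ref{Clearing} gives
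\[
\mu^s_{\vep_n}(G_{y_n,R_n})\ge L_n^{-1}\bigl(\eta_0\log(R_n/\vep_n)-C_a\bigr),
\]
and the right side tends to $\eta_0$. Again $(y,t)\in\Sigma$. This proves the second assertion.
\end{proof}

The next lemma contains all that we need about the size of $\Sigma$. Its second part, in which energy and dissipation together bound the space-time track, is in the spirit of Ilmanen's mass bound for enhanced motions \cite{Ilm}. The use of the dissipation in the third part comes from \cite{BOS}.

\begin{lemma}\label{Size}
\leavevmode
\begin{enumerate}
\item[(a)] $\calH^{N-2}(\Sigma^t)<\infty$ for every $t>0$.
\item[(b)] Let $\calK\subset M\times(0,\infty)$ be compact. The $r$-neighbourhood of $\Sigma\cap\calK$ for the product metric has volume $O(r^2)$ as $r\to0$.
\item[(c)] There is $\eta>0$, depending only on $M$, such that for all but countably many $t$ we have $\oT(\mu_*^t,y)\ge\eta$ for $\calH^{N-2}$-almost every $y\in\Sigma^t$.
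\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t_0>0$ and consider $t\ge t_0$ and $r<\min\{r_*,t_0/2\}$. Constants in this proof may depend on $t_0$ and $M_0$. For $\lambda\ge0$, Fubini's theorem gives
\begin{equation}\label{Layer}
\int_{M\setminus B_{\lambda r}(y)}G_{y,r}\,\dd\mu_*^s\le\int_\lambda^\infty\frac{\mu_*^s(B_{ar}(y))}{r^{N-2}}\,\frac a2\exp(-a^2/4)\,\dd a .
\end{equation}
By \eqref{Upper} we can fix $\lambda\ge1$ so that this is at most $\eta_0/2$ for all $s\ge t_0/2$. Let $\chi=\chi_{y,r}$ be the product of $r^{N-2}G_{y,r}$ and a standard cutoff function equal to $1$ on $B_{\lambda r}(y)$ and supported in $B_{2\lambda r}(y)$. Then $0\le\chi\le1$, $|\nabla\chi|\le C/r$, and
\begin{equation}\label{Lower}
\mu_*^{t-r^2}(\chi)\ge\tfrac12\eta_0r^{N-2}\qquad\text{if }(y,t)\in\Sigma .
\end{equation}

(a) By \eqref{Lower}, a disjoint family of balls $B_{2\lambda r}(y)$ with centres in $\Sigma^t$ has at most $Cr^{2-N}$ members. If the family is maximal, the doubled balls cover $\Sigma^t$. Let $r\to0$.

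(b) Choose $t_0$ so that $t\ge t_0$ on $\calK$. For $(y,t)\in\Sigma\cap\calK$ consider the cylinder $Q=\overline{B_{2\lambda r}(y)}\times[t-r,t]$, whose height is $r$ rather than $r^2$. For every $s\in[t-r,t]$, \eqref{Osc} and \eqref{Lower} give
\[
\tfrac12\eta_0r^{N-2}\le\mu_*^s(\chi)+\frac Cr(\mu_*+\omega_*)(Q).
\]
Integrating in $s$, we get $(\mu_*+\omega_*)(Q)\ge cr^{N-1}$. The measure $\mu_*+\omega_*$ is finite on bounded time intervals. A maximal disjoint family of these cylinders therefore has $O(r^{1-N})$ members. It follows that the $r$-neighbourhood of $\Sigma\cap\calK$ is covered by $O(r^{1-N})$ space-time balls of radius $Cr$, each of volume $O(r^{N+1})$.

(c) All but countably many $t$ satisfy $\omega_*(M\times\{t\})=0$. Fix such a time, and let $Q_r(y)=\overline{B_{2\lambda r}(y)}\times[t-r^2,t]$. For $a>0$, let $F_a$ be the set of $y$ with $\limsup_{r\to0}r^{2-N}\omega_*(Q_r(y))\ge a$. For every $\tau\in(0,t)$, the measure $E\mapsto\omega_*(E\times[t-\tau,t])$ has upper density at least $ca$ on $F_a$. By (F2),
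\[
ca\,\calH^{N-2}(F_a)\le\omega_*(M\times[t-\tau,t]),
\]
and the right side tends to $0$ with $\tau$. Hence $\omega_*(Q_r(y))=o(r^{N-2})$ for $\calH^{N-2}$-almost every $y$.

Take such a point $y\in\Sigma^t$. By \eqref{Upper}, $\mu_*(Q_r(y))\le Cr^N$. So \eqref{Osc} gives $\mu_*^t(\chi)-\mu_*^{t-r^2}(\chi)=o(r^{N-2})$. Combine this with \eqref{Lower}, and then use \eqref{Layer} with $\lambda=0$. Fatou's lemma applies because of \eqref{Upper}, and gives
\[
\tfrac12\eta_0\le\limsup_{r\to0}\mu_*^t(G_{y,r})\le\oT(\mu_*^t,y)\,\omega_{N-2}\int_0^\infty\tfrac12a^{N-1}\exp(-a^2/4)\,\dd a .
\]
The resulting lower bound $\eta$ depends only on $\eta_0$ and $N$.
\end{proof}

\subsection{Globalizing the phase}

By Lemma \ref{Closed} and Proposition \ref{Diffuse}, the form $\theta$ is closed in $\Omega$.

\begin{lemma}\label{Removable}
The form $\theta$ is closed in $M\times(0,\infty)$.
\end{lemma}

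\begin{proof}
Let $\Psi$ be a smooth $2$-form with compact support $\calK$, and let $U_r$ be the $r$-neighbourhood of $\Sigma\cap\calK$. Choose a function $0\le\zeta_r\le1$, with Lipschitz constant $1/r$, which vanishes on $U_r$ and equals $1$ outside $U_{2r}$. Then $\zeta_r\Psi$ has compact support in $\Omega$, so $\int\langle\theta,\bd^*(\zeta_r\Psi)\rangle=0$. By Lemma \ref{Size}(b), with constants independent of $r$,
\[
\Bigl|\int\zeta_r\langle\theta,\bd^*\Psi\rangle\Bigr|\le\frac Cr\int_{U_{2r}}|\theta|\le C\|\theta\|_{L^2(U_{2r})}\to0 .
\]
Since $\zeta_r\to1$ almost everywhere, $\int\langle\theta,\bd^*\Psi\rangle=0$.
\end{proof}

\begin{proof}[Proof of items \ref{i2} and \ref{i3} of Theorem \ref{Main}]
By Lemma \ref{Removable}, $\theta=\bd\Phi_*$ for a function $\Phi_*\in H^1_{loc}$ on the universal cover. Equation \eqref{LimitCurrent} says that $\Phi_*$ solves the heat equation, so it is smooth. By the Hodge theorem, the cohomology class of $\theta$ is represented by a harmonic $1$-form $\gamma_*$ on $M$. Thus $\theta=\bd\phi_*+\gamma_*$, and $\phi_*$ solves the heat equation because $\Div\gamma_*=0$. This is item \ref{i2}.

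Fix $t>0$ and $0\le\chi\in C_c^\infty(M\setminus\Sigma^t)$. Since $\Omega$ is open, Proposition \ref{Diffuse} gives
\[
\mu_*^s(\chi)=\frac12\int_M\chi|\nabla\Phi_*(\cdot,s)|^2
\]
for almost every $s$ near $t$. The right side is continuous in $s$. Approaching $t$ from both sides and using \eqref{Semi}, we get the same equality at $s=t$. Since $\Sigma^t$ has zero volume,
\[
\mu_*^t=\tfrac12|\nabla\Phi_*|^2\calH^N+\nu_*^t,\qquad\nu_*^t=\mu_*^t\rest\Sigma^t .
\]
By \eqref{Upper} and (F2), $\nu_*^t\le C\Lambda(t)\calH^{N-2}\rest\Sigma^t$. The measure on the right is finite by Lemma \ref{Size}(a). The Radon-Nikodym theorem now provides the bounded function $\Theta_*(\cdot,t)$.
\end{proof}

\begin{remark}\label{Torus}
In general $\Phi_*$ cannot be chosen with values in $\R/2\pi\Z$. On $M=\R^N/(2\pi\Z)^N$ take the stationary solutions
\[
u_\vep=\sqrt{1-\vep^2k_\vep^2}\,\exp(ik_\vep x_1),\qquad k_\vep=\bigl\lfloor\sqrt{|\log\vep|/2}\bigr\rfloor .
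\]
Their energy density is $\frac12k_\vep^2-\frac14\vep^2k_\vep^4$. So \eqref{H0} holds and $\mu_\vep^t\rightharpoonup\frac14\vol_g$. Item \ref{i3} forces $|\nabla\Phi_*|^2\equiv\frac12$. But the gradient of a solution of the heat equation on this torus with values in $\R/2\pi\Z$ converges, as $t\to\infty$, to a vector in $\Z^N$. No such vector has squared length $\frac12$.
\end{remark}

\subsection{Regularity of the slices}

The arguments of this subsection are those of Ambrosio and Soner \cite{AS}, with the diffuse part subtracted as in \cite{BOS}. We include the proofs.

Since $|\nabla u_n|^2\le2e_n$, we may assume that, as measures on $M\times(0,\infty)$,
\begin{equation}\label{Sh}
L_n^{-1}\,\nabla u_n\otimes\nabla u_n\rightharpoonup S\mu_*,\qquad-L_n^{-1}\,\pp_tu_n\cdot\nabla u_n\rightharpoonup h\mu_*,
\end{equation}
where $S$ is symmetric, $S\ge0$, $\tr S\le2$, and $h\in L^2(\mu_*)$. The second limit has this form because, by \eqref{Global} and the Cauchy-Schwarz inequality, its action on a field $X$ is at most $\sqrt{2M_0}\|X\|_{L^2(\mu_*)}$.

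Let $q\mu_*$ be the part of $\omega_*$ that is absolutely continuous with respect to $\mu_*$. Pass to the limit in $L_n^{-1}|\pp_tu_n+\nabla_Xu_n|^2\ge0$ for a countable dense family of continuous vector fields $X$. We find that, at $\mu_*$-almost every point $(x,t)$,
\begin{equation}\label{Gram}
2\langle h,X\rangle\le q+\langle SX,X\rangle\qquad\text{for all }X\in T_xM .
\end{equation}

Now multiply \eqref{Stress} by a test function of time and pass to the limit. By Proposition \ref{Diffuse}, the contributions of $\Omega$ to the two sides are the corresponding time integrals of
\[
\int_M\bigl(\tfrac12|\nabla\Phi_*|^2I-\nabla\Phi_*\otimes\nabla\Phi_*\bigr):DX\qquad\text{and}\qquad\int_M\pp_t\Phi_*\,\nabla_X\Phi_* .
\]
These are equal, because $\Phi_*$ solves the heat equation everywhere. What remains is the contribution of $\Sigma$. Put $A=I-S$, and use a countable $C^1$-dense family of fields $X$. For almost every $t$ we obtain
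\begin{equation}\label{FirstVar}
\int A:DX\,\dd\nu_*^t=-\int\langle h,X\rangle\,\dd\nu_*^t\qquad\text{for all smooth }X .
\end{equation}

We call $t$ a \emph{good time} if \eqref{FirstVar} and the conclusion of Lemma \ref{Size}(c) hold, if $h\in L^2(\nu_*^t)$, and if \eqref{Gram} and the bounds on $S$ hold $\nu_*^t$-almost everywhere. Almost every time is good.

\begin{proposition}\label{Rectifiable}
At every good time, the conclusions of item \ref{i4} of Theorem \ref{Main} hold and $\nu_*^t$ has mean curvature $H=h$. Moreover, $P^\perp h=h$ and $|h|^2\le q$ hold $\nu_*^t$-almost everywhere.
\end{proposition}

\begin{proof}
Write $\nu=\nu_*^t$. Since $\nabla\Phi_*(\cdot,t)$ is bounded, $\nu$ and $\mu_*^t$ have the same $(N-2)$-dimensional densities. By Lemma \ref{Size}(c) and (F2), $\nu\ge\eta\calH^{N-2}\rest\Sigma^t$. Hence $\nu$ and $\calH^{N-2}\rest\Sigma^t$ have the same null sets. By \eqref{Ambient} and \eqref{FirstVar}, there is $\bar h\in L^2(\nu;\R^m)$ with
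\begin{equation}\label{FirstVarAmb}
\int A:DY\,\dd\nu=-\int\langle\bar h,Y\rangle\,\dd\nu\qquad\text{for all }Y\in C_c^\infty(\R^m;\R^m).
\end{equation}

Let $x$ be a Lebesgue point of $A$ and $\bar h$ with respect to $\nu$, at which $\oT(\nu,x)\ge\eta$. Almost every point is of this kind. Choose radii $\varrho_i\to0$ realizing the upper density. By \eqref{Upper}, a subsequence of the measures $E\mapsto\varrho_i^{2-N}\nu(x+\varrho_iE)$ converges to a measure $\nu_0\ne0$ on $\R^m$, with
\begin{equation}\label{TangentGrowth}
\nu_0(\{|p|<R\})\le\Lambda(t)R^{N-2}\qquad\text{for all }R>0 .
\end{equation}
For $\varphi\in C_c^\infty(\R^m)$ and $b\in\R^m$, insert $Y=\varrho_i^{3-N}\varphi((\cdot-x)/\varrho_i)\,b$ into \eqref{FirstVarAmb}. The right side is $O(\varrho_i)$. In the limit we get $\int\langle A(x)b,\nabla\varphi\rangle\,\dd\nu_0=0$. So $\nu_0$ is invariant under translations in the range of $A(x)$.

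A nonzero measure that is invariant along a subspace of dimension $l$ gives mass at least a constant times $R^l$ to large balls. By \eqref{TangentGrowth}, $A(x)$ has rank at most $N-2$. Its eigenvalues are at most $1$, and their sum is $N-\tr S\ge N-2$. Thus $A(x)$ is an orthogonal projection of rank $N-2$.

By (F3), $\nu$ is rectifiable and $A=P$. Item \ref{i4} now follows from (F2), and \eqref{FirstVar} says that $H=h$. Finally, $S=P^\perp$. Taking arbitrarily large $X$ in the range of $P$ in \eqref{Gram} gives $Ph=0$. Taking $X=h$ then gives $|h|^2\le q$.
\end{proof}

\subsection{Mean curvature flow}

\begin{proof}[Proof of item \ref{i5} of Theorem \ref{Main}]
\emph{Step 1: the integrated inequality.}
Use Proposition \ref{Diffuse} on $\Omega$ and Proposition \ref{Rectifiable} on $\Sigma$. They give
\[
\omega_*\ge|\pp_t\Phi_*|^2\,\vol_g\,\dd t+|h|^2\,\nu_*^t\,\dd t .
\]
Let $\chi\ge0$ be smooth and $0<t'<t''$. Integrate \eqref{Energy} over $(t',t'')$, divide by $L_n$, and let $n\to\infty$. The integral of $\chi|\pp_tu_n|^2$ is lower semicontinuous. The last term converges by \eqref{Sh}. No mass is lost at $t'$ or $t''$, because $L_n^{-1}\int_{M\times J}|\pp_tu_n||\nabla u_n|\le\sqrt2M_0|J|^{1/2}$ for every interval $J$. From the resulting inequality subtract the time integral of
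\[
\frac{\dd}{\dd t}\int_M\chi\frac{|\nabla\Phi_*|^2}2=-\int_M\chi|\pp_t\Phi_*|^2-\int_M\pp_t\Phi_*\langle\nabla\chi,\nabla\Phi_*\rangle .
\]
We are left with
\begin{equation}\label{Integrated}
\nu_*^{t''}(\chi)-\nu_*^{t'}(\chi)\le\int_{t'}^{t''}b(s)\,\dd s,\qquad b(s)=\int\bigl(-\chi|h|^2+\langle\nabla\chi,h\rangle\bigr)\dd\nu_*^s .
\end{equation}

\emph{Step 2: choice of nearby good times.}
We pass to the inequality at every time by the compactness argument of \cite{Bra,Ilm}. Fix $t>0$ and a smooth $\chi>0$. Constants may now depend on $\chi$ and $M_0$. By Young's inequality,
\begin{equation}\label{bBound}
b(s)\le C-\frac12\int\chi|h|^2\,\dd\nu_*^s .
\end{equation}
Let $\overline D$ be the upper derivative in Definition \ref{BrakkeDef}. By \eqref{Integrated} and \eqref{bBound}, $\overline D<\infty$, and we may assume that $\overline D>-\infty$. Choose $t_i\to t$ along which the difference quotients tend to $\overline D$, and let $J_i$ be the closed interval between $t$ and $t_i$. By \eqref{Integrated} there are good times $s_i\in J_i$ with $\liminf b(s_i)\ge\overline D$. Write $\nu_i=\nu_*^{s_i}$ and $h_i=h(\cdot,s_i)$. By \eqref{bBound} we may assume that
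\[
\int\chi|h_i|^2\,\dd\nu_i\to K<\infty .
\]

We claim that $\nu_i\rightharpoonup\nu_*^t$. Let $\zeta$ be smooth with $0\le\zeta\le\chi$. By \eqref{Semi} and the smoothness of $\Phi_*$, there is $C'$ such that both
\[
s\mapsto\nu_*^s(\zeta)-C's\qquad\text{and}\qquad s\mapsto\nu_*^s(\chi-\zeta)-C's
\]
are non-increasing near $t$. The increment of their sum over $J_i$ tends to $0$, since $\overline D$ is finite. So the oscillation of each over $J_i$ tends to $0$, and $\nu_i(\zeta)\to\nu_*^t(\zeta)$. Such functions $\zeta$ span $C^\infty(M)$, which proves the claim.

\emph{Step 3: passage to the limit.}
The $\nu_i$ have multiplicity at least $\eta$. By Step 2 and \eqref{Ambient}, their first variations in $\R^m$ are uniformly bounded. Hence (F4) applies, and $\nu_*^t$ is rectifiable. Since $h_i=P_i^\perp h_i$, every smooth field $X$ on $M$ satisfies
\[
|\delta\nu_*^t(X)|=\lim_i\Bigl|\int\langle h_i,P_i^\perp X\rangle\,\dd\nu_i\Bigr|\le K^{1/2}\Bigl(\int\chi^{-1}|P^\perp X|^2\,\dd\nu_*^t\Bigr)^{1/2}.
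\]
By the Riesz representation theorem, $\nu_*^t$ has a mean curvature $H$ with $P^\perp H=H$ and $\int\chi|H|^2\,\dd\nu_*^t\le K$. Moreover,
\[
\int\langle\nabla\chi,h_i\rangle\,\dd\nu_i=-\delta\nu_i(\nabla\chi)\to-\delta\nu_*^t(\nabla\chi)=\int\langle\nabla\chi,P^\perp H\rangle\,\dd\nu_*^t .
\]
Therefore $\overline D\le\lim_ib(s_i)\le\calB(\nu_*^t,\chi)$. This completes the proof of Theorem \ref{Main}.
\end{proof}

\end{document}
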